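# A short proof of the sharp Hardy inequalities on harmonic manifolds and Damek–Ricci spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Peyerimhoff proved a Hardy inequality on non-compact harmonic manifolds and a Poincaré–Hardy inequality on Damek–Ricci spaces, and used criticality theory to show that both are optimal. We prove their full statements by completing one square and rescaling one bump function. The only analytic tool is the divergence theorem. We also prove a converse: on a manifold with a pole, the inequality is unimprovable only if the volume density is radial.

## 1. Statements

Let $X$ be a complete Riemannian manifold of dimension $n\ge2$ with a *pole* $o$, meaning that $\exp_o$ is a diffeomorphism. Put $r=d(o,\cdot)$ and $\Omega=X\setminus\{o\}$. In geodesic polar coordinates the volume is
$$dx=f\,dr\,d\theta,$$
where $d\theta$ is the standard measure on $S^{n-1}$, of total mass $\omega$. Here $f=r^{n-1}j$, where the Jacobian $j$ of $\exp_o$ is smooth and positive, and equals $1$ at $o$. For functions on $\Omega$, a prime denotes $\partial_r$. All functions are real-valued; the complex case follows by taking real and imaginary parts.

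Define
$$
U=\frac1{4r^2}+\frac{2ff''-(f')^2}{4f^2},\qquad
\Phi=\sqrt{\frac rf},\qquad
Q(\phi)=\int_X\bigl(|\nabla\phi|^2-U\phi^2\bigr)\,dx .
$$

**Theorem 1.** *Suppose that $f$ depends only on $r$, as it does on a non-compact harmonic manifold. Then the following hold.*

**(a) Inequality.** *$Q(\phi)\ge0$ for all $\phi\in C_c^\infty(X)$.*

**(b) Criticality.** *If $R\ge0$ is measurable and $Q(\phi)\ge\int R\phi^2dx$ for all $\phi\in C_c^\infty(\Omega)$, then $R=0$ almost everywhere.*

**(c) Ground state.** *We have $-\Delta\Phi=U\Phi$ on $\Omega$. Every positive $v\in C^2(\Omega)$ with $-\Delta v\ge Uv$ is a constant multiple of $\Phi$.*

**(d) Null-criticality.** *$\int_\Omega\Phi^2r^{-2}dx=\infty$.*

**(e) Optimality at both ends.** *For every $\varepsilon>0$, each of the sets $\{r>1/\varepsilon\}$ and $\{0<r<\varepsilon\}$ contains the support of some $\phi\in C_c^\infty(\Omega)$ with $Q(\phi)<\varepsilon\int\phi^2r^{-2}dx$.*

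Together these say that $1/(4r^2)$ is an *optimal Hardy weight* on $\Omega$ for the operator $-\Delta-\bigl(U-\frac1{4r^2}\bigr)$, in the sense of [DFP] and [FP].

**Theorem 2.** *Let $X=X^{p,q}$ be a Damek–Ricci space, let $o\in X$, and let $\lambda_0$ be the bottom of the spectrum of $-\Delta$. Put*
$$
W=\frac1{4r^2}+\frac{p(p+2q-2)}{16\sinh^2(r/2)}+\frac{q(q-2)}{4\sinh^2r}.
$$
*Then $\lambda_0=(p+2q)^2/16$, and*
$$
\int_X|\nabla\phi|^2dx\ \ge\ \lambda_0\int_X\phi^2dx+\int_XW\phi^2dx
\qquad\text{for all }\phi\in C_c^\infty(X).
$$
*Assertions (b)–(e) hold with $U=\lambda_0+W$. In particular, none of the four constants can be increased unless another is decreased.*

These two theorems contain Main Theorems A and B of [FP], together with their detailed forms, [FP, Theorems 2.2 and 2.7].

**Geometric input.** We quote two standard facts, both also quoted in [FP]. They serve only to place the named spaces in the setting above.

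1. On a complete, simply connected, non-compact harmonic manifold, every point is a pole and $f$ depends only on $r$ [Be, Chapter 6]. As in [FP], where global polar coordinates are used, harmonic manifolds are understood to be simply connected.

2. A Damek–Ricci space $X^{p,q}$, where $p,q\ge1$, is such a manifold. It has dimension $p+q+1$, and by [DR] and [Ro, Théorème 10],
$$f(r)=2^p\sinh^p(r/2)\,\sinh^q r. \tag{1}$$

## 2. Previous work and what is new

**The inequality alone.** Akutagawa and Kumura [AK, Theorem 1.1] proved (a) on every manifold with a pole, with $U$ written in terms of the Hessian of $r$ and the Ricci curvature. They substitute $\sqrt f\,\phi$ into a one-dimensional Hardy inequality with a boundary term. On real hyperbolic space, Flynn, Lam, Lu and Mazumdar [FLLM] give the exact remainder. Kajántó, Kristály, Peter and Zhao [KKPZ] give short proofs of such inequalities from Riccati equations.

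**The full theorem.** Berchio, Ganguly and Grillo [BGG] proved criticality on real hyperbolic space. Theorems 1 and 2 for harmonic manifolds are due to Fischer and Peyerimhoff [FP]. The simplest treatment of the full statement that I know is the review by Fischer and Rose [FR, Section 2], which follows the route of [FP].

**What is new.** The proof below removes every general theorem on which that route depends.

| Assertion | In [FP] and [FR] | Here |
|---|---|---|
| (a) across the pole | Zero capacity of $\{o\}$ and approximation in the form norm | One boundary term tends to $0$ |
| (c) | A second solution $\Phi\log r$, a Khas'minskiĭ criterion at each end [DFP], and the theory of solutions of minimal growth [PT2] | Formula (5) |
| (b) | A general equivalence with (c), quoted from [KP] | Formula (5) |
| (e) | A general theorem that null-criticality implies it [KP] | Formula (5) |
| Value of $\lambda_0$ | Quoted from spectral theory | Follows from (a) and (e) |

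No maximum principle, Harnack inequality, elliptic existence theory or Sobolev space enters, directly or through a citation. The one-dimensional Hardy inequality is not needed either.

The two devices I use are classical, and I claim no novelty for them. Identity (2) is the Jacobi–Picone identity, which also underlies the works above. The functions $\phi_k$ in Step 3 form a null sequence in the sense of Pinchover and Tintarev [PT1]. Logarithmic cut-offs are a usual source of such sequences; see [DKP] and [JST] for recent uses with other Hardy weights. The simplification is that, for this theorem, one exact scaling formula gives every sharpness assertion directly.

Theorem 3 in Section 5 is, to my knowledge, new. It is not used in the proofs of Theorems 1 and 2.

## 3. Proof of Theorem 1

**Step 1: complete the square.** For any $C^1$ vector field $Y$, expanding the right-hand side shows that
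$$
|\nabla\phi|^2+\bigl(\operatorname{div}Y+|Y|^2\bigr)\phi^2
=|\nabla\phi-\phi Y|^2+\operatorname{div}(\phi^2Y). \tag{2}
$$

Put $h=f'/f=\Delta r$, so that $U=\frac1{4r^2}+\frac{h'}2+\frac{h^2}4$. From now on take
$$
Y=\ell\,\nabla r,\qquad \ell=\frac12\Bigl(\frac1r-h\Bigr).
$$
Then
$$
\operatorname{div}Y+|Y|^2=\ell'+\ell(h+\ell)
=-\frac1{2r^2}-\frac{h'}2+\frac14\Bigl(\frac1{r^2}-h^2\Bigr)=-U. \tag{3}
$$

Since $f=r^{n-1}j$, as $r\to0$ we have
$$
U=\frac{(n-2)^2}{4r^2}+O(r^{-1}),\qquad
f\ell=\frac{2-n}2\,r^{n-2}+O(r^{n-1}).
$$
So for every $n\ge2$, the function $U$ is locally integrable on $X$ and $f\ell\to0$.

Let $\phi\in C_c^\infty(X)$ and integrate (2) over $\{r>\delta\}$. The divergence contributes $-\int_{S^{n-1}}(\phi^2f\ell)|_{r=\delta}\,d\theta$, which tends to $0$ with $\delta$. Hence
$$
Q(\phi)=\int_\Omega|\nabla\phi-\phi Y|^2dx. \tag{4}
$$
This proves (a).

**Step 2: rescale a bump.** Because $f$ is radial, $Y=\nabla\log\Phi$. Thus the integrand in (4) is $\Phi^2|\nabla(\phi/\Phi)|^2$. In the variable $t=\log r\in\mathbb R$,
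$$
\Phi^2r^{-2}\,dx=dt\,d\theta .
$$
This measure has infinite mass, which proves (d).

For $\chi\in C_c^\infty(\mathbb R)$ and $k\ge1$, put $\phi_k=\Phi\,\chi(t/k)\in C_c^\infty(\Omega)$. Since $|\nabla t|=1/r$, we obtain
$$
Q(\phi_k)=\frac\omega k\int_{\mathbb R}(\chi')^2,\qquad
\int_\Omega\frac{\phi_k^2}{r^2}\,dx=\omega k\int_{\mathbb R}\chi^2. \tag{5}
$$

Choose $\chi\ne0$ supported in $(1,2)$, or in $(-2,-1)$. Then $\phi_k$ is supported in $\{r>e^k\}$, or in $\{0<r<e^{-k}\}$, respectively. The ratio of the two quantities in (5) is a constant times $k^{-2}$. This proves (e).

**Step 3: centre the bump.** Now choose $\chi=1$ on $[-1,1]$, and let $K\subset\Omega$ be compact. For all large $k$ we have $\phi_k=\Phi$ near $K$.

If $R$ is as in (b), then for these $k$,
$$
\int_KR\,\Phi^2dx\le Q(\phi_k)\longrightarrow0 .
$$
Since $K$ is arbitrary and $\Phi>0$, this proves (b).

For any positive $v\in C^2(\Omega)$, the field $Z=\nabla\log v$ satisfies $\operatorname{div}Z+|Z|^2=\Delta v/v$. Taking $v=\Phi$ and using (3) gives $-\Delta\Phi=U\Phi$.

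If $v$ is as in (c), then $\operatorname{div}Z+|Z|^2\le-U$. Integrate (2) over $\Omega$, with $\phi=\phi_k$ and with $Z$ in place of $Y$. For large $k$ this gives
$$
\int_K|\nabla\Phi-\Phi Z|^2dx\le\int_\Omega|\nabla\phi_k-\phi_kZ|^2dx\le Q(\phi_k)\longrightarrow0 .
$$
Hence $\nabla\log\Phi=\nabla\log v$ on $\Omega$. Since $\Omega$ is connected, $v/\Phi$ is constant. This proves (c). ∎

## 4. Proof of Theorem 2

By (1), $h=\frac p2\coth\frac r2+q\coth r$. Write $A=\sinh^{-2}(r/2)$, $B=\sinh^{-2}r$ and $\rho=(p+2q)/4$. The identities
$$
\coth^2\tfrac r2=1+A,\qquad \coth^2r=1+B,\qquad \coth\tfrac r2\,\coth r=1+\tfrac A2
$$
give
$$
h^2=4\rho^2+\frac{p(p+2q)}4A+q^2B.
$$
Also $h'=-\frac p4A-qB$. Therefore
$$
U=\frac1{4r^2}+\frac{h'}2+\frac{h^2}4=\rho^2+W .
$$

It remains to identify $\rho^2$ with
$$
\lambda_0=\inf_{0\ne\phi\in C_c^\infty(X)}\frac{\int|\nabla\phi|^2dx}{\int\phi^2dx}.
$$
We have $W\ge0$, because $p+2q-2\ge0$, $q(q-2)\ge-1$ and $\sinh r\ge r$. So (a) gives $\lambda_0\ge\rho^2$. Conversely, the function in (e) supported in $\{r>1/\varepsilon\}$ gives
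$$
\lambda_0\le\rho^2+\sup_{r>1/\varepsilon}\Bigl(W+\frac\varepsilon{r^2}\Bigr),
$$
and the supremum tends to $0$ with $\varepsilon$. Thus $\lambda_0=\rho^2$ and $U=\lambda_0+W$. The inequality and assertions (b)–(e) now follow from Theorem 1.

Finally, increasing some of the four constants and decreasing none would add a strictly positive function to $U$. This is impossible by (b). ∎

## 5. A converse

Step 1 did not use that $f$ is radial. So (4), and with it the Akutagawa–Kumura inequality, holds on every manifold with a pole. Radiality was needed only to make $Y$ a gradient. When $Y$ is not a gradient, its curl improves the inequality.

**Theorem 3.** *Let $X$ have dimension $n\ge2$ and a pole $o$, and suppose that $f$ is not radial. Then there are $c>0$ and $0\ne\zeta\in C_c^\infty(\Omega)$ such that*
$$
Q(\phi)\ge c\int_X\zeta^2\phi^2dx\qquad\text{for all }\phi\in C_c^\infty(X).
$$
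*Hence (b) holds if and only if $f$ is radial. In particular, a Cartan–Hadamard manifold of dimension at least $2$ is harmonic if and only if (b) holds for every choice of $o$.*

*Proof.* We have
$$\log j(r,\theta)=\int_0^r\Bigl(h(\tau,\theta)-\frac{n-1}\tau\Bigr)d\tau .$$
If $h$ were radial, then $f$ would be too. So $\ell$ is not radial, and since $S^{n-1}$ is connected, some angular derivative of $\ell$ is nonzero somewhere. We can therefore choose a small polar chart with an angular coordinate $s$ such that $\ell_s>0$ on it. Subscripts denote partial derivatives. Fix a smooth $\zeta\ne0$ with compact support in this chart, and let $dy$ be Lebesgue measure in the chart.

For $u=\zeta^2$ and $w=\phi^2$, integration by parts gives
$$
\int\ell_suw\,dy=-\int\ell\,(u_sw+uw_s)\,dy,\qquad 0=\int(u_sw_r-u_rw_s)\,dy .
$$
Adding half of the second identity to the first yields
$$
\int\ell_s\,\zeta^2\phi^2dy
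=2\int\zeta\phi\,\bigl[\zeta_s(\phi_r-\ell\phi)-(\zeta_r+\ell\zeta)\phi_s\bigr]\,dy .
$$

The quantities $\phi_r-\ell\phi$ and $\phi_s$ are the inner products of $\nabla\phi-\phi Y$ with $\partial_r$ and $\partial_s$. On the support of $\zeta$, the function $\ell_s$ has a positive lower bound, and $dy$ is comparable to $dx$. By the Cauchy–Schwarz inequality and (4), there is a constant $C$ independent of $\phi$ such that
$$
\int\zeta^2\phi^2dx\le C\int|\zeta\phi|\,|\nabla\phi-\phi Y|\,dx
\le C\Bigl(\int\zeta^2\phi^2dx\Bigr)^{1/2}Q(\phi)^{1/2}.
$$
Take $c=C^{-2}$. The remaining assertions follow from Theorem 1, since a manifold is harmonic exactly when its volume density about every point is radial. ∎

## References

[AK] K. Akutagawa and H. Kumura, *Geometric relative Hardy inequalities and the discrete spectrum of Schrödinger operators on manifolds*, Calc. Var. Partial Differential Equations 48 (2013), 67–88. Numbering follows the preprint, arXiv:0812.4663.

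[Be] A. L. Besse, *Manifolds All of Whose Geodesics Are Closed*, Springer, 1978.

[BGG] E. Berchio, D. Ganguly and G. Grillo, *Sharp Poincaré–Hardy and Poincaré–Rellich inequalities on the hyperbolic space*, J. Funct. Anal. 272 (2017), 1661–1703.

[DFP] B. Devyver, M. Fraas and Y. Pinchover, *Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon*, J. Funct. Anal. 266 (2014), 4422–4489.

[DKP] U. Das, M. Keller and Y. Pinchover, *Strictly positive optimal Hardy weights on manifolds and graphs via Green potentials*, arXiv:2610.02365.

[DR] E. Damek and F. Ricci, *A class of nonsymmetric harmonic Riemannian spaces*, Bull. Amer. Math. Soc. 27 (1992), 139–142.

[FLLM] J. Flynn, N. Lam, G. Lu and S. Mazumdar, *Hardy's identities and inequalities on Cartan–Hadamard manifolds*, arXiv:2103.12788.

[FP] F. Fischer and N. Peyerimhoff, *Sharp Hardy-type inequalities for non-compact harmonic manifolds and Damek–Ricci spaces*, arXiv:2305.01288.

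[FR] F. Fischer and C. Rose, *Optimal Poincaré–Hardy-type inequalities on manifolds and graphs*, arXiv:2501.18379.

[JST] Y. Jin, S. Shen and L. Tang, *Optimal multipolar $L^p$-Hardy inequalities: ground states, criticality and variational thresholds*, arXiv:2610.00652.

[KKPZ] S. Kajántó, A. Kristály, I. R. Peter and W. Zhao, *A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities*, arXiv:2303.09965.

[KP] H. Kovařík and Y. Pinchover, *On minimal decay at infinity of Hardy-weights*, Commun. Contemp. Math. 22 (2020).

[PT1] Y. Pinchover and K. Tintarev, *A ground state alternative for singular Schrödinger operators*, J. Funct. Anal. 230 (2006), 65–77.

[PT2] Y. Pinchover and K. Tintarev, *On positive solutions of minimal growth for singular $p$-Laplacian with potential term*, Adv. Nonlinear Stud. 8 (2008), 213–234.

[Ro] F. Rouvière, *Espaces de Damek–Ricci, géométrie et analyse*, Sémin. Congr. 7, Soc. Math. France, 2003, 45–100.
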